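\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\om}[1]{\overline{\Omega}_{#1}\mathbf{S}}
\newcommand{\suf}{\mathtt{t}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf A short proof that $\kappa$-reducibility\\ passes from $\V$ to $\V*\D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costa, Nogueira and Teixeira proved that if a pseudovariety of semigroups $\V$ is $\kappa$-reducible for graph equation systems, then so is its semidirect product $\V*\D$ with the pseudovariety of definite semigroups. We give a short, self-contained proof. The labels of a solution are encoded as paths of a de Bruijn graph, the reducibility of $\V$ is applied to these paths, and the result is decoded by a single homomorphism that inserts $\omega$-powers.
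\end{abstract}

\section{Introduction}

Pseudovarieties are the classes of finite semigroups that are closed under division and finite direct products. Since the Krohn--Rhodes theorem~\cite{KR}, much of their theory has been concerned with semidirect products. A prominent case is $\V*\D$, where $\D$ consists of the finite semigroups in which every idempotent is a right zero~\cite{Straubing,Tilson,Almeida}. The pseudovarieties $\mathbf{LSl}=\mathbf{Sl}*\D$ of local semilattices and $\mathbf{LG}=\mathbf{G}*\D$ of local groups are of this form.

A semidirect product of decidable pseudovarieties may be undecidable~\cite{Rhodes}, which led Almeida and Steinberg~\cite{AS} to the stronger property of \emph{tameness}. Its main ingredient is \emph{reducibility}: whenever the equations of a finite graph have a solution by pseudowords under given rational constraints, they have one by terms of a prescribed signature. The usual signature is $\kappa=\{ab,a^{\omega-1}\}$. Among the $\kappa$-reducible pseudovarieties are $\mathbf{G}$~\cite{Ash,AS}, $\mathbf{J}$~\cite{Almeida02}, $\D$~\cite{AZ}, $\mathbf{LSl}$~\cite{CT} and $\mathbf{R}$~\cite{ACZ}.

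Costa, Nogueira and Teixeira~\cite{CNT} showed that $\V*\D$ is $\kappa$-reducible whenever $\V$ is. Theirs is the only earlier proof of the general statement that we know. It modifies the graph in several stages, builds a system of ``borders'' using Lyndon words, and takes a solution over $\V*\D_k$ from~\cite{ACT}. It then transforms each label in three pieces, which are matched at the junction of a vertex and an edge by a case analysis. Two further propositions are imported from the pointlike case~\cite{CNTpoint}.

In this paper we prove the theorem without these steps. We insert $\omega$-powers by a rule that \emph{looks only to the left} and acts \emph{only at the current position}. Such a rule is a homomorphism on the paths of a de Bruijn graph. It therefore respects products and $\kappa$-words automatically, and nothing has to be matched at the junctions. The graph is left unchanged, finite and infinite labels are treated alike, and the reducibility of $\V$ is applied directly. Only two properties of the rule need to be checked (Lemmas~\ref{l:value} and~\ref{l:tail}), and the proof uses no earlier result on reducibility.

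Several ideas come from earlier work. Inserting idempotents into long words underlies the delay theorems of Straubing~\cite{Straubing}, Tilson~\cite{Tilson} and Steinberg~\cite{Steinberg}. Place and Zeitoun~\cite{PZ} select the insertion points by a bounded left context in their transfer theorem for separation. From~\cite{CT,CNTpoint,CNT} we take the plan of inserting $\omega$-powers by a local rule, keeping them away from the junctions, and treating periodic factors separately. The alternative ``an insertion or a long periodic factor'' is in the spirit of Krieger's marker lemma~\cite{Krieger}. The encoding by paths is the standard wreath product representation~\cite[Chapter~10]{Almeida}, used for reducibility in~\cite{ACT}. Our contribution is the rule of Definition~\ref{d:rule} and the direct argument that it permits.

\section{Preliminaries}

We assume the basic facts on profinite semigroups, for which see~\cite{Almeida}. Throughout, $\V$ is an arbitrary pseudovariety of semigroups and alphabets are finite.

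\subsection{Words and pseudowords}

For a semigroup $S$, we write $S^1$ for $S$ with a new identity $1$ adjoined. Homomorphisms are extended by $1\mapsto1$. The free profinite semigroup on an alphabet $A$ is denoted $\om A$. Its elements are the \emph{pseudowords}, and $A^+$ is dense in it. We write $\V\models\pi=\rho$ if every continuous homomorphism from $\om A$ to a member of $\V$ identifies $\pi$ and $\rho$.

For $\pi\in(\om A)^1$, let $\suf_j\pi$ be the suffix of $\pi$ of length $j$, or $\pi$ itself if $\pi$ is a word of length less than $j$. The map $\suf_j$ is continuous, and $\suf_j(\pi\rho)=\suf_j((\suf_j\pi)\rho)$.

A word $a_1\cdots a_r$ \emph{has period} $p$ if $a_i=a_{i+p}$ whenever $1\le i\le r-p$. In that case its factors have period $p$, and every multiple of $p$ is also a period.

\subsection{Pseudoidentities over $\V*\D_k$}\label{s:paths}

Suppose that a semigroup $T$ acts on the left of a semigroup $M$ by endomorphisms, and let $1\in T^1$ act trivially. The semidirect product $M*T$ is the set $M\times T$ with the multiplication $(s,t)(s',t')=(s\cdot{}^{t}s',tt')$. The pseudovariety $\V*\mathbf W$ is generated by these products with $M\in\V$ and $T\in\mathbf W$. The pseudovariety $\D$ is defined by $yx^\omega=x^\omega$, and it contains the pseudovariety $\D_k$ defined by $yx_1\cdots x_k=x_1\cdots x_k$.

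Given $k\ge1$, put
\[
Q=\{q\in A^*:|q|\le k\}\qquad\text{and}\qquad B=Q\times A.
\]
We view the letter $(q,a)\in B$ as an arrow from $q$ to $\suf_k(qa)$. In the resulting de Bruijn graph, let $\beta_qw\in B^*$ be the path that starts at $q$ and reads the word $w\in A^*$. Thus
\[
\beta_q1=1\qquad\text{and}\qquad\beta_q(wa)=(\beta_qw)\,(\suf_k(qw),a).
\]
The following lemma is standard (compare~\cite[Theorem~10.2.3]{Almeida} and~\cite[Lemma~3.1]{ACT}). We include its proof.

\begin{lemma}\label{l:code}
Each $\beta_q$ extends to a continuous map $\om A\to\om B$, and:
\begin{enumerate}
\item[(a)] $\beta_q(\pi\rho)=(\beta_q\pi)(\beta_{\suf_k(q\pi)}\rho)$ for all $\pi,\rho\in(\om A)^1$;
\item[(b)] if $\V*\D_k\models\pi=\rho$, then $\suf_k\pi=\suf_k\rho$ and $\V\models\beta_q\pi=\beta_q\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T=Q\setminus\{1\}$, with the product $\suf_k(uv)$, is a semigroup in $\D_k$. Let $g:\om B\to M$ be a continuous homomorphism into a profinite semigroup, and let $T$ act on $M^Q$ by $({}^tf)(q)=f(\suf_k(qt))$. Since $M^Q*T$ is profinite, the assignment $a\mapsto(q\mapsto g(q,a),\,a)$ extends to a continuous homomorphism $h:\om A\to M^Q*T$. By induction on length,
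\[
hw=(q\mapsto g\beta_qw,\ \suf_kw)\qquad(w\in A^+).
\]
Taking for $g$ the identity map gives the extension and (a). By continuity, the displayed formula then holds for all pseudowords and all $g$. If $M\in\V$, then $M^Q*T\in\V*\D_k$, and (b) follows.
\end{proof}

Being a path with given ends can be tested in a finite semigroup. Let $R=\{[q,q']:q,q'\in Q\}\cup\{0\}$, where $[q,q'][q',q'']=[q,q'']$ and all other products are $0$. Define a continuous homomorphism $\mu:\om B\to R$ by $\mu(q,a)=[q,\suf_k(qa)]$. A word $\xi\in B^+$ satisfies $\mu\xi=[q,q']$ exactly when $\xi=\beta_qw$ for some $w\in A^+$ with $\suf_k(qw)=q'$. By continuity,
\begin{equation}\label{e:mu}
\mu\beta_q\pi=[q,\suf_k(q\pi)]\qquad(\pi\in\om A).
\end{equation}

\subsection{Implicit signatures and $\sigma$-reducibility}

An \emph{implicit signature} $\sigma$ is a set of implicit operations that includes multiplication. The \emph{$\sigma$-words} are the elements of $(\om A)^1$ built from the letters by these operations, together with $1$. Continuous homomorphisms commute with implicit operations. Hence one that sends letters to $\sigma$-words sends all $\sigma$-words to $\sigma$-words. Note that $u^\omega=u^{\omega-1}u$ is a $\kappa$-word for each $u\in A^+$.

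Let $\Gamma=V(\Gamma)\uplus E(\Gamma)$ be a finite directed graph. The system $\Sigma_\Gamma$ has one equation $\sv\se=\sw$ for each edge $\sv\xrightarrow{\se}\sw$. Let $\delta:\om A\to S$ be a continuous homomorphism onto a finite semigroup, and let $\varphi:\Gamma\to S^1$ be a map with $\varphi E(\Gamma)\subseteq S$. A \emph{$\V$-solution} of $\Sigma_\Gamma$ with respect to $(\varphi,\delta)$ is a map $\eta:\Gamma\to(\om A)^1$ such that $\delta\eta=\varphi$ and
\[
\V\models(\eta\sv)(\eta\se)=\eta\sw\qquad\text{for every edge }\sv\xrightarrow{\se}\sw.
\]
It is a \emph{$(\V,\sigma)$-solution} if all its values are $\sigma$-words. The pseudovariety $\V$ is \emph{$\sigma$-reducible} if, for all $A$, $\Gamma$, $\delta$ and $\varphi$, there is a $(\V,\sigma)$-solution whenever there is a $\V$-solution.

\section{$\kappa$-reducibility of $\V*\D$}

Assume that $\V$ is $\kappa$-reducible, and fix a $\V*\D$-solution $\eta:\Gamma\to(\om A)^1$ of $\Sigma_\Gamma$ with respect to a pair $(\varphi,\delta)$, where $\delta:\om A\to S$. We shall produce a $(\V*\D,\kappa)$-solution $\eta'$ with respect to the same pair.

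\subsection{Initial considerations}

Let $n=|S|+1$. Say that $x\in A^+$ \emph{absorbs} $u\in A^+$ if $\delta(xu^\omega)=\delta x$. Every word that ends with $x$ then absorbs $u$ as well. Call $x$ \emph{absorbing} if it absorbs some word, and in that case fix such a word $u_x$. We need two facts:
\begin{enumerate}
\item[(A1)] every word of length $n$ has an absorbing prefix;
\item[(A2)] $u^n$ absorbs $u$, for every $u\in A^+$.
\end{enumerate}
Indeed, a word of length $n$ has two distinct non-empty prefixes $x$ and $xu$ with the same image under $\delta$, and then $x$ absorbs $u$. Likewise, $\delta u^i=\delta u^{i+j}$ for some $1\le i<i+j\le n$. Since $(u^j)^\omega=u^\omega$, the suffix $u^i$ of $u^n$ absorbs $u$.

We shall read the label of a vertex starting from the empty word, and the label of an edge as a continuation of the label of its initial vertex. So the possible left contexts form the finite set
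\[
Y=\{1\}\cup\eta V(\Gamma).
\]
An $\omega$-power inserted in a label must be absorbed by letters of that same label. For this reason, the rule below is made to insert nothing shortly after an element of $Y$.

\subsection{The insertion rule}

\begin{definition}[constants]\label{d:const}
Choose, in this order:
\begin{itemize}
\item the finite set $X=\{yz: y\in Y,\ z\in A^*,\ |z|\le n\}$;
\item the integers $m=(|X|+1)n$ and $p=m!$;
\item an integer $\ell\ge np$ different from the finitely many values $\lambda(yz)$ with $y\in Y$, $z\in A^*$ and $|z|\le np$, where $\lambda\pi\in\mathbb N\cup\{\infty\}$ denotes the supremum of the lengths of the finite suffixes of $\pi$ that have period $p$;
\item the integer $k=\ell+m$.
\end{itemize}
\end{definition}

\begin{definition}[insertion rule]\label{d:rule}
For $\pi\in\om A$, let
\[
\varepsilon\pi=
\begin{cases}
(\suf_p\pi)^\omega&\text{if }\lambda\pi=\ell,\\
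u_x^\omega&\text{if }\lambda\pi<\ell,\ \ \suf_\ell\pi\notin\suf_\ell X\text{ and }x=\suf_n\pi\text{ is absorbing},\\
1&\text{otherwise.}
\end{cases}
\]
\end{definition}

The suffix $\suf_{\ell+1}\pi$ tells whether $\lambda\pi$ is smaller than, equal to or greater than $\ell$. Hence it determines $\varepsilon\pi$.

We use the notation of Section~\ref{s:paths} for the above value of $k$. Define a continuous homomorphism
\[
\psi:\om B\to\om A,\qquad\psi(q,a)=a\,\varepsilon(qa),
\]
and note that it sends $\kappa$-words to $\kappa$-words. Put $\theta_q=\psi\beta_q$ and $\theta=\theta_1$. Since $k>\ell$, for $y\in(\om A)^1$ and $q=\suf_ky$ we have
\begin{equation}\label{e:step}
\theta_q(wa)=(\theta_qw)\,a\,\varepsilon(ywa)\qquad(w\in A^*,\ a\in A).
\end{equation}
In particular, $\theta(a_1a_2\cdots a_r)=a_1\,\varepsilon(a_1)\,a_2\,\varepsilon(a_1a_2)\cdots a_r\,\varepsilon(a_1\cdots a_r)$.

The first property of the rule is that it respects the constraints.

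\begin{lemma}\label{l:value}
If $y\in Y$ and $q=\suf_ky$, then $\delta\theta_q\pi=\delta\pi$ for every $\pi\in(\om A)^1$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\pi$ is a word. By~\eqref{e:step} and induction, it is enough to show that $\delta(w\,\varepsilon(yw))=\delta w$ for every $w\in A^+$. We go through the cases of Definition~\ref{d:rule}, the third being trivial.

In the first case $\lambda(yw)=\ell$, so $|w|>np$ by the choice of $\ell$. As $\ell\ge np$, the word $w$ ends with $u^n$, where $u=\suf_p(yw)$. Thus $w$ absorbs $u$ by (A2).

In the second case $yw\notin X$, so $|w|>n$. Hence $w$ ends with $x=\suf_n(yw)$, and it absorbs $u_x$.
\end{proof}

The second property is that the last $k$ letters of $w$ determine all the finite suffixes of $\theta w$.

\begin{lemma}\label{l:tail}
If $w,w'\in A^+$ and $\suf_kw=\suf_kw'$, then $\D\models\theta w=\theta w'$.
\end{lemma}

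\begin{proof}
Write $\equiv$ for equality over $\D$, so that $\pi u^\omega\equiv u^\omega$. Call a word $w\in A^+$ \emph{marked} if $\lambda w\ge\ell$ or $\varepsilon w\ne1$. This property depends only on $\suf_{\ell+1}w$.

\smallskip
\emph{Step 1: if $w$ is marked, then $\suf_{\ell+1}w$ determines $\theta w$ over $\D$.} More precisely, we claim that
\[
\theta w\equiv(\suf_pw)^\omega\ \text{ if }\lambda w\ge\ell,\qquad
\theta w\equiv\varepsilon w\ \text{ if }\lambda w<\ell.
\]
If $\lambda w\le\ell$, this holds because $\theta w$ ends with the $\omega$-power $\varepsilon w$. If $\lambda w>\ell$, write $w=w_0a$ with $a\in A$. Then $\varepsilon w=1$, $\lambda w_0\ge\ell$, and $\suf_{p+1}w=ava$ for some word $v$. Induction on the length gives
\[
\theta w=(\theta w_0)a\equiv(av)^\omega a=a(va)^\omega\equiv(va)^\omega=(\suf_pw)^\omega.
\]

\emph{Step 2: if $|w|\ge k$, then $w=w_0z$ with $w_0$ marked and $|z|<m$.} Cut the last $m$ letters of $w$ into $|X|+1$ blocks of length $n$. By (A1), for each block there is a prefix $v$ of $w$, ending in that block, such that $\suf_nv$ is absorbing. All these prefixes are longer than $k-m=\ell$. Suppose that none of them is marked. By Definition~\ref{d:rule}, each of them then satisfies $\suf_\ell v\in\suf_\ell X$. So two of them, say $v$ and $v'$ with $d=|v'|-|v|>0$, have the same suffix of length $\ell$. This means that each of the last $\ell$ letters of $v'$ equals the letter $d$ places before it. Hence $\suf_\ell v'$ has period $d$. As $d<m$, it also has period $p=m!$. Thus $\lambda v'\ge\ell$ and $v'$ is marked, a contradiction.

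\smallskip
We can now prove the lemma. If $|w|<k$, then $w=w'$. Otherwise, write $w=w_0z$ as in Step~2. Since $|z|+\ell+1\le k$, we have $w'=w_0'z$ with $\suf_{\ell+1}w_0'=\suf_{\ell+1}w_0$. So $w_0'$ is marked too, and $\theta w_0\equiv\theta w_0'$ by Step~1. By~\eqref{e:step}, $\theta w$ and $\theta w'$ are obtained from $\theta w_0$ and $\theta w_0'$ by appending the same factor. Therefore $\theta w\equiv\theta w'$.
\end{proof}

It follows that $\psi$ turns equalities of paths over $\V$ into equalities over $\V*\D$.

\begin{proposition}\label{p:transfer}
Let $\xi,\zeta\in\om B$ be such that $\mu\xi=\mu\zeta=[1,r]$ for some $r\in Q$. If $\V\models\xi=\zeta$, then $\V*\D\models\psi\xi=\psi\zeta$.
\end{proposition}

\begin{proof}
Let $h=(h_1,h_2):\om A\to M*T$ be a continuous homomorphism, with $M\in\V$ and $T\in\D$. We must show that $h\psi\xi=h\psi\zeta$. The component $h_2$ is a homomorphism into $T$. For $q\in Q$, put $c_q=h_2\theta q\in T^1$. By Lemma~\ref{l:tail}, $h_2\theta w=c_{\suf_kw}$ for every word $w$. Define a continuous homomorphism $g:\om B\to M$ by
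\[
g(q,a)={}^{c_q}\bigl(h_1\psi(q,a)\bigr).
\]
We claim that $h_1\theta w=g\beta_1w$ for all $w\in A^+$. This is clear for letters, as $c_1=1$. If it holds for $w$, and $q=\suf_kw$, then
\[
h_1\theta(wa)=h_1\bigl((\theta w)\,\psi(q,a)\bigr)=(g\beta_1w)\cdot{}^{c_q}\bigl(h_1\psi(q,a)\bigr)=g\beta_1(wa).
\]
Hence $h\psi\chi=(g\chi,c_r)$ for every $\chi\in B^+$ with $\mu\chi=[1,r]$. These words are dense in the open set $\mu^{-1}[1,r]$, so the formula also holds for $\chi=\xi$ and $\chi=\zeta$. Finally, $g\xi=g\zeta$ because $M\in\V$.
\end{proof}

\subsection{Definition of the solution $\eta'$}

We first encode $\eta$ by a map $\eta_1:\Gamma\to(\om B)^1$. For each vertex $\sv$, and each edge $\se$ that starts at $\sv$, let
\[
q_\sv=\suf_k\eta\sv,\qquad\eta_1\sv=\beta_1\eta\sv,\qquad\eta_1\se=\beta_{q_\sv}\eta\se.
\]
Consider an edge $\sv\xrightarrow{\se}\sw$. Lemma~\ref{l:code}(a) gives $(\eta_1\sv)(\eta_1\se)=\beta_1\bigl((\eta\sv)(\eta\se)\bigr)$. Since $\V*\D_k\subseteq\V*\D$, Lemma~\ref{l:code}(b) and~\eqref{e:mu} yield
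\begin{equation}\label{e:eta1}
\V\models(\eta_1\sv)(\eta_1\se)=\eta_1\sw,\qquad
\mu\bigl((\eta_1\sv)(\eta_1\se)\bigr)=\mu\eta_1\sw=[1,q_\sw].
\end{equation}

Let $\delta_1=(\delta\psi,\mu)$, regarded as a homomorphism from $\om B$ onto a subsemigroup of the finite semigroup $S\times R$. By~\eqref{e:eta1}, $\eta_1$ is a $\V$-solution of $\Sigma_\Gamma$ with respect to $(\delta_1\eta_1,\delta_1)$. As $\V$ is $\kappa$-reducible, there is a $(\V,\kappa)$-solution $\eta_2$ with respect to the same pair. In particular,
\begin{equation}\label{e:eta2}
\delta\psi\eta_2=\delta\psi\eta_1\qquad\text{and}\qquad\mu\eta_2=\mu\eta_1.
\end{equation}
We define
\[
\eta'=\psi\eta_2.
\]

\subsection{Proof that $\eta'$ is a $(\V*\D,\kappa)$-solution}

The values of $\eta'$ are $\kappa$-words, because those of $\eta_2$ are and $\psi$ preserves $\kappa$-words.

Next, apply Lemma~\ref{l:value} with $y=1$ to the label of each vertex, and with $y=\eta\sv$ to the label of each edge that starts at $\sv$. This gives $\delta\psi\eta_1=\delta\eta$. By~\eqref{e:eta2}, we obtain $\delta\eta'=\delta\eta=\varphi$.

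Finally, for an edge $\sv\xrightarrow{\se}\sw$, put $\xi=(\eta_2\sv)(\eta_2\se)$ and $\zeta=\eta_2\sw$. Then $\V\models\xi=\zeta$, and $\mu\xi=\mu\zeta=[1,q_\sw]$ by~\eqref{e:eta1} and~\eqref{e:eta2}. Proposition~\ref{p:transfer} shows that $\V*\D$ satisfies
\[
(\eta'\sv)(\eta'\se)=\psi\xi=\psi\zeta=\eta'\sw.
\]
This completes the proof of the main result of~\cite{CNT}.

\begin{theorem}\label{t:main}
For every $\kappa$-reducible pseudovariety of semigroups $\V$, the pseudovariety $\V*\D$ is $\kappa$-reducible.
\end{theorem}

The applications given in~\cite{CNT} follow as they do there, from the $\kappa$-reducibility of $\mathbf{Sl}$, $\mathbf G$, $\mathbf J$ and $\mathbf R$ and from the decidability of the $\kappa$-word problem for $\mathbf{LG}$~\cite{CNTword}.

\begin{corollary}
The pseudovarieties $\mathbf{LSl}$, $\mathbf{LG}$, $\mathbf J*\D$ and $\mathbf R*\D$ are $\kappa$-reducible, and $\mathbf{LG}$ is $\kappa$-tame.
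\end{corollary}

\paragraph{Final remarks.}
The proof gives a little more than Theorem~\ref{t:main} states.
\begin{enumerate}
\item The standing assumption of~\cite{CNT} that $\V$ is not locally trivial was not needed. Taking for $\V$ the trivial pseudovariety recovers the $\kappa$-reducibility of $\D$~\cite{AZ}.
\item The hypothesis on $\V$ was used only for the given graph. So reducibility passes from $\V$ to $\V*\D$ for each system $\Sigma_\Gamma$ separately.
\item An extension to other signatures is announced in~\cite{CNT}. The only property of $\kappa$ used above is that $u^\omega$ is a $\kappa$-word for every non-empty word $u$. The same proof therefore applies to every implicit signature with this property.
\end{enumerate}

\end{document}
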